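\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\wT}{\widetilde T}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Stable processes and Maharam suspensions]{Stationary stable processes and the Poisson suspension of their Maharam system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The L\'evy measure system of a stationary $\alpha$-stable process is a Maharam system, so the process is a factor of the Poisson suspension of that system. We show that the process and the suspension have the same entropy, which is $0$ or $\infty$, and that they are $K$, or Bernoulli, together. Over an aperiodic system, the factor map is an isomorphism for a generic kernel if the entropy is zero, and for no kernel otherwise. Genericity cannot be dropped: there is a weakly mixing stable process which is not isomorphic to the suspension of any Maharam system. We also construct a Poisson suspension and stable processes which are $K$ but not Bernoulli.
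\end{abstract}

\maketitle

\section{Introduction}

Rosi\'nski \cite{Ros} attached a nonsingular transformation to every stationary symmetric $\alpha$-stable ($S\alpha S$) process. Roy \cite{Roy12} then proved that the L\'evy measure system of any stationary $\alpha$-stable process $X$ is the Maharam extension $\wT$ of a nonsingular transformation $T$. Together with Maruyama's representation \cite{Mar}, this makes $X$ a \emph{factor} of the Poisson suspension $\wT_*$. Ergodic properties therefore pass from $\wT_*$ to $X$, which is how the sufficient condition for the $K$ property in \cite{Roy12} is obtained.

Ergodicity, mixing and rigidity of $X$ can be read from $T$ \cite{Sam,Roy07,Roy12}, and the theory of ergodicity and weak mixing has since been carried to general groups \cite{Avr,AR}. Less is known about the factor map itself. The closest result we know of is in \cite[Section 5]{Roy09}, where the map is shown to be invertible under a spectral hypothesis which holds when the suspension has simple spectrum.

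The strongest form one could ask of Roy's theorem is that an ergodic stable process \emph{is} the suspension of its Maharam system, up to isomorphism. Its isomorphism class would then depend on $T$ alone, as that of a Gaussian process depends on its spectral type alone. We find out how much of this is true, for every $0<\alpha<2$.

\begin{itemize}
\item $\wT_*$ is always a factor of an inverse limit of Cartesian powers of $X$. The two systems have the same entropy, equal to $0$ or $\infty$. One is $K$ if and only if the other is. If one is Bernoulli, they are isomorphic (Theorem~\ref{thm:back}).
\item Let $T$ be aperiodic, as it is when $X$ is ergodic. In zero entropy the factor map is an isomorphism for a dense $G_\delta$ set of kernels. In positive entropy it never is (Theorem~\ref{thm:gen}).
\item The full statement is false. There are two nonisomorphic weakly mixing $S\alpha S$ processes with the same Maharam system, and one of them is not isomorphic to the suspension of any Maharam system (Theorem~\ref{thm:counter}).
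\item There are stable processes which are $K$ but not Bernoulli (Theorem~\ref{thm:K}).
\end{itemize}

Gaussian processes also have entropy $0$ or $\infty$ \cite{dlR}, but they are Bernoulli as soon as they are $K$. Suspensions of dissipative systems and of null recurrent Markov chains are Bernoulli too \cite{Roy09,Gra}, and we have not found a $K$, non-Bernoulli Poisson suspension in the literature.

Informally, $X$ is the sum of the trajectories of the particles of the suspension, and the question is whether this sum remembers its terms. If the particles are split into many independent groups, each group adds up to a rescaled copy of $X$, and in the limit the groups reveal the particles. A single sum, however, carries only a bounded amount of information per unit of time about half of its terms. This rules out recovery in positive entropy. In zero entropy a finer count takes over: a sum of Gaussian terms has finite dimension, in a suitable scale, whereas the family of its terms has not.

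Section~\ref{sec:term} fixes the terminology. Section~\ref{sec:back} goes from the process back to the suspension, and Section~\ref{sec:gen} deals with the factor map. The counterexample is in Section~\ref{sec:counter}, and the $K$ property is the subject of Section~\ref{sec:K}.

\section{Some terminology}\label{sec:term}

All measure spaces are $\sigma$-finite Lebesgue spaces, and null sets are ignored. A stationary process is identified with the dynamical system it generates. Stable processes are assumed nonconstant, and $0<\alpha<2$ is fixed.

\subsection{Poisson suspensions}

Let $R$ be a measure-preserving automorphism of $(Z,m)$. Its \emph{Poisson suspension} $R_*$ acts on a Poisson measure $N$ of intensity $m$ by moving each point by $R$. We use the following facts from \cite[Sections 2 and 3]{Roy09}.

The space $L^2(N)$ is the Fock space over $L^2(m)$, and the unitary operator of $R_*$ is the exponential of that of $R$. The suspension is ergodic, and then weakly mixing, if and only if $R$ has no invariant set of finite positive measure. It is $K$ if $R$ is \emph{remotely infinite}. This means that there is a $\sigma$-finite $\sigma$-algebra $\mathcal C\supset R^{-1}\mathcal C$ whose translates generate and such that $\bigcap_nR^{-n}\mathcal C$ has no set of finite positive measure.

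If $\int F^2\wedge1\,dm<\infty$, let $I(F)$ be the limit in probability, as $\varepsilon\to0$, of
\[
\int_{|F|>\varepsilon}F\,dN-\int_{|F|>\varepsilon}\max(-1,\min(F,1))\,dm .
\]
The map $I$ is linear up to additive nonrandom constants, and $I(F)\to0$ in probability when $\int F^2\wedge1\,dm\to0$.

\subsection{Maharam systems and stable processes}

Let $T$ be a nonsingular automorphism of a probability space $(\Omega,\mu)$. Its \emph{Maharam extension} acts on $Z=\Omega\times\R_+^*$, with $m=\mu\otimes s^{-1-\alpha}ds$, by
\[
\wT(\omega,s)=\Bigl(T\omega,\ s\Bigl(\frac{d\mu\circ T}{d\mu}(\omega)\Bigr)^{1/\alpha}\Bigr).
\]
It preserves $m$ and commutes with the dilations $(\omega,s)\mapsto(\omega,ts)$. These multiply $m$ by constants, so
\begin{equation}\label{eq:scale}
(Z,m,\wT)\text{ is isomorphic to }(Z,pm,\wT)\text{ for every }p>0.
\end{equation}
Up to isomorphism, $\wT$ depends neither on $\alpha$ nor on the choice of $\mu$ in its measure class. In particular it is $T\times\Id$ when $T$ preserves an equivalent $\sigma$-finite measure.

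For a real \emph{kernel} $f\in L^\alpha(\mu)$, put $\tilde f(\omega,s)=sf(\omega)$ and
\[
X^f_n=I(\tilde f\circ\wT^n),\qquad \Theta_f(z)=\{\tilde f(\wT^nz)\}_{n\in\Z}.
\]
Then $X^f$ is a stationary $\alpha$-stable process and a factor of $\wT_*$. We call $f$ \emph{minimal} if $\Theta_f$ is one-to-one and nonzero almost everywhere. In that case $\Theta_f$ is an isomorphism from $\wT$ onto the L\'evy measure system of $X^f$, and $T$ is called the \emph{associated system} of $X^f$.

\begin{theorem}[Roy {\cite[Theorems 6 and 7]{Roy12}}]\label{thm:Roy}
Up to an additive constant, every stationary $\alpha$-stable process is distributed as $X^f$ for some $T$ and some minimal kernel $f$.
\end{theorem}

\subsection{Entropy}

Zero entropy, the $K$ property and the Bernoulli property each pass to factors, finite products and inverse limits, and all Bernoulli shifts of infinite entropy are isomorphic \cite{Gla,Orn}. A finite-valued factor $Y$ of a Bernoulli shift is \emph{finitely determined} \cite{Orn}: if ergodic processes $Y^{(k)}$ on the same alphabet tend to $Y$ in finite-dimensional distributions and in entropy, then there are stationary couplings with $\mathbb P(Y^{(k)}_0\ne Y_0)\to0$.

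For a finite partition $P$, let $P^-$ be its past and $P^\Z$ the factor it generates. By Pinsker's formula,
\begin{equation}\label{eq:pinsker}
i(P,P'):=h(P)+h(P')-h(P\vee P')=H(P\mid P^-)-H(P\mid P^-\vee P'^{\,\Z}).
\end{equation}
This is the mutual information rate of the two processes. It is nonnegative, monotone in each argument, and continuous for the Rokhlin metric. The next lemma is classical and goes back to Berg \cite{Berg}.

\begin{lem}\label{lem:berg}
Let $\mathcal B$ be a factor such that $i(P,P')=0$ for all finite $P'\subset\mathcal B$. Then for $F\in L^2(\mathcal B)$, the function $\E[F\mid P^\Z]$ is measurable with respect to the tail $\sigma$-algebra of $P$.
\end{lem}

\begin{proof}
By \eqref{eq:pinsker}, $H(P\mid P^-\vee\mathcal B)=H(P\mid P^-)$. So $P$ and $\mathcal B$ are independent given $P^-$, that is, $\E[F\mid P\vee P^-]=\E[F\mid P^-]$ for all $F\in L^2(\mathcal B)$. Since $\mathcal B$ is invariant, the conditional expectation of $F$ given the past of $P$ at time $n$ does not depend on $n$. Let $n\to\pm\infty$.
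\end{proof}

\section{From the process back to the suspension}\label{sec:back}

That an infinitely divisible process is a factor of a product of many independent copies of a system is used in \cite{LPR}. For a stable process these copies are isomorphic to the process itself, and this gives a converse to Theorem~\ref{thm:Roy}.

\begin{theorem}\label{thm:back}
Let $X$ be a stationary $\alpha$-stable process with associated system $T$.
\begin{enumerate}
\item The suspension $\wT_*$ is a factor of an inverse limit of finite Cartesian powers of $X$.
\item Either $h(X)=h(\wT_*)=0$ or $h(X)=h(\wT_*)=\infty$.
\item $X$ is $K$ if and only if $\wT_*$ is $K$.
\item $X$ is Bernoulli if and only if $\wT_*$ is Bernoulli, and they are then isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $X=X^f$ with $f$ minimal. Let $\widehat N$ be a Poisson measure on $Z\times[0,1)$ with intensity $m\otimes dt$, on which $(\wT\times\Id)_*$ acts. Forgetting $t$ gives the factor $\wT_*$. For an interval $J$, let $X^J$ be the process obtained by integrating $\tilde f\circ\wT^n$ over $Z\times J$. It is additive in $J$, and it is distributed as $|J|^{1/\alpha}X$ plus a constant.

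The factors $\mathcal F_k$ generated by the $X^J$, for $J$ dyadic of length $2^{-k}$, therefore increase with $k$, and $\mathcal F_k$ is isomorphic to the $2^k$-th power of $X$. For each $p$, the map $t\mapsto\{X_n^{[0,t)}\}_{|n|\le p}$ is a L\'evy process. Its c\`adl\`ag version is determined by its values at dyadic times. By the L\'evy--It\^o decomposition, its jumps are the nonzero vectors $\{\Theta_f(z)_n\}_{|n|\le p}$, at the times $t$, where $(z,t)$ runs over the points of $\widehat N$. Since $p$ is arbitrary and $f$ is minimal, $\bigvee_k\mathcal F_k=\sigma(\widehat N)$. This proves (1).

It follows that each of the three properties (zero entropy, $K$, Bernoulli) holds for $X$ if and only if it holds for $\wT_*$. It remains to show that $h:=h(X)<\infty$ implies $h=0$.

Let $X'$ be an independent copy of $X$ and $Y=X+X'$. By stability $h(Y)=h$. The pair $(Y,X')$ generates the same system as $(X,X')$, so
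\[
h(Y,X')=2h=h(Y)+h(X')<\infty.
\]
By monotonicity of $i$, we get $i(P,P')=0$ for all finite $P\subset\sigma(Y)$ and $P'\subset\sigma(X')$. Apply Lemma~\ref{lem:berg} with $P$ increasing to $\sigma(Y)$. It shows that $\gamma'(t)=\E[e^{itX'_0}\mid Y]$ is measurable with respect to the Pinsker factor of $Y$. By symmetry, so is $\gamma(t)=\E[e^{-itX_0}\mid Y]$. But $\gamma'(t)=e^{itY_0}\gamma(t)$, and $\gamma(1/k)\to1$ almost surely. Hence
\[
Y_0=\lim_k k\arg\bigl(\gamma'(1/k)/\gamma(1/k)\bigr)
\]
is measurable with respect to the Pinsker factor, and $h=h(Y)=0$.
\end{proof}

The last argument does not use minimality, so $h(X^f)\in\{0,\infty\}$ for every kernel $f$.

\section{When the factor map is an isomorphism}\label{sec:gen}

We say that $f$ \emph{generates} if $\sigma(X^f)=\sigma(N)$, that is, if the factor map from $\wT_*$ to $X^f$ is an isomorphism. Such a kernel is minimal. Indeed, $L^2(X^f)$ lies in the Fock space over the functions of $\Theta_f$ that vanish on $\{\Theta_f=0\}$.

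\begin{theorem}\label{thm:gen}
Let $T$ be an aperiodic nonsingular automorphism. The following are equivalent:
\begin{enumerate}
\item $\wT_*$ has zero entropy;
\item some $f\in L^\alpha(\mu)$ generates;
\item the generating kernels form a dense $G_\delta$ subset of $L^\alpha(\mu)$.
\end{enumerate}
\end{theorem}

Thus a zero entropy suspension of an aperiodic Maharam system is an $\alpha$-stable process for every $0<\alpha<2$. The implication $(3)\Rightarrow(2)$ is clear.

\subsection{A bound on information}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
Write $N=N_1+N_2$, with $N_1,N_2$ independent of intensity $m/2$. Correspondingly, $X^f=X^1+X^2$. A dilation turns $N_1$ into a copy of $N$, so $X^1$ generates $\sigma(N_1)$.

Let $\xi$ and $\eta$ be the restrictions of $X^1$ and $X^2$ to a window of length $n$. They are i.i.d.\ stable vectors. On their affine support, of dimension $d\le n$, they have a bounded density and a finite logarithmic moment, hence a finite differential entropy. Moreover $\xi+\eta$ is distributed as $2^{1/\alpha}\eta$ plus a constant. The mutual information of $\xi$ and $\xi+\eta$ is the difference of the differential entropies of $\xi+\eta$ and $\eta$, so it equals $(d/\alpha)\log2$. Therefore
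\[
i(P',P)\le\alpha^{-1}\log2
\]
when $P'$ and $P$ depend on finitely many coordinates of $X^1$ and $X^f$ respectively. By continuity this holds for all finite $P'\subset\sigma(N_1)$ and $P\subset\sigma(N)$. Letting $P$ increase in \eqref{eq:pinsker}, we get
\[
h(P')\le\alpha^{-1}\log 2+H(P'\mid\sigma(N)).
\]

Let $m(B)<\infty$. Given $N$, the restriction $N_1|_B$ takes at most $2^{N(B)}$ values. So the factor generated by $N_1|_B$, which is the restriction of $N_1$ to $\bigcup_n\wT^nB$, has entropy at most $(\alpha^{-1}+m(B))\log2$.

As $m$ is nonatomic, a wandering set of positive measure would give infinite entropy. So $\wT$ is conservative. It is also aperiodic, so we can choose $B$ of finite measure meeting almost every orbit: split $Z$ into sets $A_j$ of finite measure and, by Rokhlin's lemma, take in $A_j$ a set of measure less than $2^{-j}$ meeting almost every orbit of the induced map. With \eqref{eq:scale}, this gives $h(\wT_*)<\infty$. Finally $h(\wT_*)=h(X^f)\in\{0,\infty\}$.
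\end{proof}

\subsection{Generic kernels}

We perturb the kernel by a noise from which the particles can be filtered, in the spirit of Furstenberg \cite{Fur}. We then imitate the noise by a function on $\Omega$, by the random labelling used in \cite{AW}.

\begin{proof}[Proof of $(1)\Rightarrow(3)$]
The measure $\mu$ is nonatomic, since an atom would be wandering and would give infinite entropy. Let $E$ run over a countable generating algebra of $\Omega$, and $a$ over the positive rationals. The countably many variables
\[
F=\exp\bigl(-N(E\times(a,\infty))\bigr)
\]
generate $\sigma(N)$. For such an $F$ and $\eta>0$, let $O(F,\eta)$ be the set of kernels $f$ such that
\[
\E\bigl|F-\psi(X^f_{-p},\dots,X^f_p)\bigr|<\eta
\]
for some $p$ and some bounded uniformly continuous $\psi$. The generating kernels are the intersection of the sets $O(F,1/k)$. These sets are open, because $f\mapsto X^f_n$ is continuous in probability up to additive constants. By Baire's theorem it is enough to show that they are dense. Fix $F$, $\eta$, $f$ and $\varepsilon>0$.

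\emph{Adding noise.} Let $z_i=(\omega_i,s_i)$ be the points of $N$, and put $u_{i,n}=\widetilde{1_E}(\wT^nz_i)$. Then $\sum_iu_{i,n}^2<\infty$. Give each point a sequence $\{v_{i,n}\}_n$ of marks, all independent and uniform on $[-1,1]$, and set
\[
\widehat X_n=X^f_n+\varepsilon\sum_iu_{i,n}v_{i,n}.
\]
This process is jointly stationary with $N$, and its coordinates are independent given $N$. By Kolmogorov's zero--one law, the tail of any finite partition $P\subset\sigma(\widehat X_0)$ lies in $\sigma(N)$.

Since $\sigma(N)$ has zero entropy, Lemma~\ref{lem:berg} applies with $\mathcal B=\sigma(N)$. Letting $P$ increase, we see that $\E[\,\cdot\mid\widehat X]$ maps $L^2(N)$ into itself. Being self-adjoint, it commutes with $\E[\,\cdot\mid N]$. Hence
\[
\bigl|\E[e^{it\widehat X_0}\mid N]\bigr|^2=\prod_i\Bigl(\frac{\sin(\varepsilon tu_{i,0})}{\varepsilon tu_{i,0}}\Bigr)^2
\]
is $\sigma(\widehat X)$-measurable for every $t$. This function of $t$ determines the nonzero $u_{i,0}$. Its first positive zero gives the largest one, and we divide by the corresponding factor and repeat. Since $N(E\times(a,\infty))$ is the number of $i$ with $u_{i,0}>a$, the variable $F$ is $\sigma(\widehat X)$-measurable. Choose $p$ and $\psi$ with
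\begin{equation}\label{eq:decode}
\E\bigl|F-\psi(\widehat X_{-p},\dots,\widehat X_p)\bigr|<\eta .
\end{equation}

\emph{Imitating the noise.} Take finite partitions of $\Omega$ that increase and separate points. Let $v_j$ be a random function, independent of $N$, whose values on the cells of the $j$th partition are i.i.d.\ uniform on $[-1,1]$. Put $f_j=f+\varepsilon1_Ev_j$, so that $\int|f_j-f|^\alpha d\mu\le\varepsilon^\alpha$. For $\delta>0$ and $|n|\le p$,
\[
X^{f_j}_n=X^f_n+\varepsilon\sum_{s_i>\delta}u_{i,n}\,v_j(T^n\omega_i)+b_n+\rho_n .
\]
Here $b_n$ depends on $v_j$ and $\delta$ but not on $N$, and $\rho_n$ is the stochastic integral of the perturbation over $\{s\le\delta\}$. As $\delta\to0$, $\rho_n$ tends to $0$ in probability, uniformly in $j$ and $v_j$. The part of $\widehat X_n$ coming from the marks of the points with $s_i\le\delta$ also tends to $0$ in probability.

For fixed $\delta$, only finitely many points have $s_i>\delta$. The corresponding $T^n\omega_i$, $|n|\le p$, are distinct, because $T$ is aperiodic and $\mu$ is nonatomic. With probability tending to $1$ as $j\to\infty$, they lie in distinct cells. On that event, given $N$, the $v_j(T^n\omega_i)$ have the same joint law as the $v_{i,n}$.

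So for $\delta$ small and then $j$ large, \eqref{eq:decode} holds with $X^{f_j}_n-b_n$ in place of $\widehat X_n$, the expectation being taken over $v_j$ as well. For some value of $v_j$, therefore, $f_j\in O(F,\eta)$.
\end{proof}

\section{A stable process which is not the suspension of a Maharam system}\label{sec:counter}

\begin{theorem}\label{thm:counter}
There are two stationary $S\alpha S$ processes $X$ and $X'$, weakly mixing and of zero entropy, such that:
\begin{enumerate}
\item $X$ and $X'$ have the same associated system;
\item $X$ and $X'$ are not isomorphic;
\item $X$ is not isomorphic to the Poisson suspension of any Maharam system.
\end{enumerate}
\end{theorem}

We separate chaoses by a weak limit of powers, as Stepin \cite{Ste} does, and then measure the first chaos by a dimension modelled on slow entropy \cite{KT}.

\subsection{Construction}

Write $e(\theta)=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. Integers $M_j\ge2^j$ will be chosen below. For $j\ge1$, set
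\[
\delta_j=8^{-j},\quad \rho_j=8^jM_j,\quad q_1=1,\quad q_{j+1}=\rho_jq_j,\quad n_j=\frac{8^jq_j}4,\quad D_j=\prod_{i<j}(2M_i+1).
\]

\emph{A Gaussian process.} Let $\sigma$ be the law of $\theta=\sum_ja_j/q_{j+1}$ modulo $1$, where the $a_j$ are independent and uniform on $\{-M_j,\dots,M_j\}$. Let $G$ be the real centered stationary Gaussian process with covariance $\hat\sigma$. We have
\begin{equation}\label{eq:tail}
\Bigl|\sum_{i\ge j}\frac{a_i}{q_{i+1}}\Bigr|\le\frac{\delta_j}{q_j}\Bigl(1+\frac1{\rho_j}\Bigr),
\end{equation}
and $n_j\theta=a_j/(4M_j)+O(1/\rho_j)$ modulo $1$. Hence, for every $n$,
\begin{equation}\label{eq:weak}
\hat\sigma(n+n_j)\to c\,\hat\sigma(n),\qquad c:=2/\pi .
\end{equation}

The sum $\sum_{j<k}a_j/q_{j+1}$ is uniform on $D_k$ points of $q_k^{-1}\Z/\Z$. By \eqref{eq:tail}, every arc of length $1/q_k$ has $\sigma$-measure at most $2/D_k$. Since $|\sum_{0\le n<q}e(n\theta)|\le\min(q,1/(2\|\theta\|))$, there is an absolute constant $C$ such that
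\begin{equation}\label{eq:HS}
\sum_{0\le n,n'<q_k}|\hat\sigma(n-n')|^2=\iint\Bigl|\sum_{0\le n<q_k}e(n(\theta-\theta'))\Bigr|^2d\sigma(\theta)\,d\sigma(\theta')\le\frac{Cq_k^2}{D_k}.
\end{equation}

\emph{A rank-one transformation.} The first tower is a single level $A$ of measure $1$. The $j$th tower, of height $q_j$, is cut into $\rho_j/2$ columns, which are stacked, and $q_{j+1}/2$ spacers are put on top. This defines a conservative ergodic automorphism $T_0$ of an infinite measure space $(\Omega_0,\mu_0)$. If $B$ is a union of levels of the $j$th tower, then
\begin{equation}\label{eq:rigid}
\mu_0(T_0^{lq_j}B\,\triangle\,B)\le4|l|\,\mu_0(B)/\rho_j .
\end{equation}
In particular $T_0^{n_j}\to\Id$ and $T_0^{q_j}\to\Id$.

\emph{A function with small spectrum.} Let $\kappa_j$ be a probability on $\Z$ such that $\sum_l\kappa_j(l)e(l\theta)$ is smooth and vanishes for $\|\theta\|>2^{-j}\delta_j$. The normalized autocorrelation of a smooth bump function provides one. With $a=\min(\alpha,1)$, the number $C_j=\sum_l\kappa_j(l)^a(1+|l|)$ is finite and does not depend on the $M_i$. Choose $M_j$ so large that $4C_1\cdots C_j/\rho_j\le2^{-j}$.

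Let $K_j\phi=\sum_l\kappa_j(l)\,\phi\circ T_0^{lq_j}$ and $\varphi_j=K_1\cdots K_j1_A$. By \eqref{eq:rigid} and the subadditivity of $x\mapsto x^a$,
\[
\int|\varphi_j-\varphi_{j-1}|^a\,d\mu_0\le C_1\cdots C_{j-1}\int|K_j1_A-1_A|^a\,d\mu_0\le2^{-j}.
\]
As $0\le\varphi_j\le1$, the $\varphi_j$ converge in $L^\alpha$, $L^1$ and $L^2$ to a function $\varphi\ge0$ of integral $1$. Its spectral measure $\tau$ is carried by the set where $\|q_j\theta\|\le2^{-j}\delta_j$ for all $j$. With \eqref{eq:tail}, it follows that $\tau*\sigma$ is carried by
\[
\Lambda=\{\theta:\ \|q_j\theta\|\le\delta'_j\text{ for all }j\},\qquad\delta_j'=(1+2^{1-j})\delta_j .
\]

\emph{The two processes.} Let $\mathbf B$ be the Poisson suspension of $T_0\times\Id\times\text{shift}$ on $\Omega_0\times\R_+^*\times\R^\Z$, for the measure $\mu_0\otimes s^{-1-\alpha}ds\otimes\operatorname{Law}(G)$. Denote its points by $(\omega_i,s_i,G^i)$. Let $\Psi$ be the odd increasing function for which $\Psi(G_0)$ is uniform on $(-1,1)$, and put
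\[
X_n=\sum_is_i\,\varphi(T_0^n\omega_i)\,G^i_n,\qquad X'_n=\sum_is_i\,\varphi(T_0^n\omega_i)\,\Psi(G^i_n).
\]
The series converge given the $(\omega_i,s_i)$, because $\varphi\in L^\alpha$ implies
\[
0<V:=\sum_is_i^2\varphi(\omega_i)^2<\infty .
\]
Both processes are $S\alpha S$. The base of $\mathbf B$ has no invariant set of finite positive measure, so $\mathbf B$ is weakly mixing. It is rigid along $q_j$ by \eqref{eq:tail} and \eqref{eq:rigid}, so it has zero entropy. These properties pass to $X$ and $X'$.

\subsection{Graded systems and their dimension}

Call a probability-preserving system \emph{graded} if its unitary operator $U$ satisfies
\[
U^{n_j}\to W=\sum_{d\ge0}c^d\,\Pi_d\quad\text{weakly},
\]
where the $\Pi_d$ are mutually orthogonal projections with sum $\Id$. Let $\cH_d$ be the range of $\Pi_d$.

The space $\cH_0$ consists of the $F$ such that $U^{n_j}F\to F$ in norm. It is therefore $L^2(\cR)$ for a factor $\cR$, the \emph{rigid factor}. The operator $W$, and hence each $\Pi_d$, commutes with $U$, with multiplication by $L^\infty(\cR)$, and with the conditional expectation on any factor.

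Consequently, a factor $\mathcal A$ of a graded system is graded, with rigid factor $\mathcal A\cap\cR$, and
\begin{equation}\label{eq:ext}
\E[F\mid\cR]=\E[F\mid\mathcal A\cap\cR]\qquad\text{for }F\in L^1(\mathcal A).
\end{equation}
A finite product of graded systems is graded, and its rigid factor is the product of the rigid factors.

The system $\mathbf B$ is graded. Indeed, by \eqref{eq:weak} and \eqref{eq:rigid}, the $n_j$th powers of its base converge weakly to the Markov operator $w$ which fixes $(\omega,s)$ and replaces $G$ by $cG+\sqrt{1-c^2}\,G^*$, with $G^*$ an independent copy. Then $W$ is the exponential of $w$, and does this independently to every point. So $\cR$ is generated by the $(\omega_i,s_i)$, and $\Pi_d$ is the projection, given $\cR$, on the $d$th Wiener chaos of the Gaussian family $\{G^i_n\}$.

\begin{defn}
Let $\mathbf f=(f_1,\dots,f_p)$ be a finite family in $L^2$ of a graded system. Disintegrate the measure over $\cR$, and for $\beta>0$ set
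\[
e_k(\mathbf f,\beta)=\frac1{q_k}\,\E\Bigl[\min_L\sum_{a=1}^p\sum_{0\le n<q_k}\dist(U^nf_a,L)^2\Bigr].
\]
Here $L$ runs over the subspaces of dimension at most $\beta D_k$ of the $L^2$ space of the fibre. A subset of $L^2$ is \emph{$\beta$-thin} if $e_k(\mathbf f,\beta)\to0$ for every finite family $\mathbf f$ taken from it. The \emph{dimension} of the system is the infimum of the $\beta$ for which $\cH_1$ is $\beta$-thin, and is $\infty$ if there is none.
\end{defn}

The dimension is an isomorphism invariant. The minimum above is the sum of all but the $\lfloor\beta D_k\rfloor$ largest eigenvalues of the conditional Gram matrix
\[
\Gamma_k=\bigl(\E[U^nf_a\,\overline{U^{n'}f_b}\mid\cR]\bigr)_{(a,n),(b,n')} .
\]
By \eqref{eq:ext}, thinness can therefore be tested in any graded extension. For $\mathcal S\subset L^2$, let $[\mathcal S]$ be the closed span of the functions $g\,U^nf$ with $g\in L^\infty(\cR)$, $n\in\Z$ and $f\in\mathcal S$.

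\begin{lem}\label{lem:thin}
\begin{enumerate}
\item An $L^2$ limit of $\beta$-thin vectors is $\beta$-thin. If $\mathcal S$ is $\beta$-thin, so is $[\mathcal S]$.
\item There is $\beta_0<\infty$ such that every vector whose spectral measure is carried by $\Lambda$ is $\beta_0$-thin.
\item Suppose that the entries of the matrices $\Gamma_k$ of $\mathbf f=(f_1,\dots,f_p)$ are $\hat\sigma(n-n')\langle x_{a,n},x_{b,n'}\rangle$, where for each $n$ the random vectors $x_{1,n},\dots,x_{p,n}$ are orthonormal. If $\mathbf f$ is $\beta$-thin, then $\beta\ge p/C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Minkowski's inequality, $\sqrt{e_k(\mathbf f,\beta)}$ is a $1$-Lipschitz function of $\mathbf f\in(L^2)^p$. This takes care of limits. If $f'=\sum_lg_lU^{t_l}f_l$ is a finite sum, then on each fibre
\[
\dist(U^nf',L)\le\sum_l\|g_l\|_\infty\dist(U^{n+t_l}f_l,L),
\]
since $U^ng_l$ is constant on fibres. Only boundedly many of the indices $n+t_l$ fall outside $[0,q_k)$. So for a finite family $\mathbf f'$ of such sums, built from a finite family $\mathbf f$ in $\mathcal S$, we have $e_k(\mathbf f',\beta)=O(e_k(\mathbf f,\beta)+1/q_k)$.

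(2) Let $\Lambda_k$ be the set of points of $q_k^{-1}\Z/\Z$ within $\delta'_k/q_k$ of $\Lambda$. Every point of $\Lambda$ is within that distance of $\Lambda_k$. So every point of $\Lambda_{k+1}$ is within $(\delta'_k\rho_k+\delta'_{k+1})/q_{k+1}$ of $\Lambda_k$, and
\[
|\Lambda_{k+1}|\le\bigl(2M_k(1+2^{1-k})+2\bigr)|\Lambda_k|\le(1+2^{2-k})(2M_k+1)|\Lambda_k| .
\]
Thus $|\Lambda_k|\le\beta_0D_k$, with $\beta_0=\prod_{k\ge1}(1+2^{2-k})$.

Write $f=\sum_{\vartheta\in\Lambda_k}f_\vartheta$, where $f_\vartheta$ is the spectral projection of $f$ on the arc of radius $\delta'_k/q_k$ around $\vartheta$. For $0\le n<q_k$,
\[
\Bigl\|U^nf-\sum_\vartheta e(n\vartheta)f_\vartheta\Bigr\|_2\le2\pi\delta'_k\|f\|_2 .
\]
It suffices to take for $L$, on each fibre, the span of the $f_\vartheta$.

(3) The trace of $\Gamma_k$ is $pq_k$. By Bessel's inequality and \eqref{eq:HS}, the sum of the squares of its entries is at most $Cpq_k^2/D_k$. By Cauchy--Schwarz, its $\lfloor\beta D_k\rfloor$ largest eigenvalues add up to at most $q_k\sqrt{Cp\beta}$. Hence $e_k(\mathbf f,\beta)\ge p-\sqrt{Cp\beta}$.
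\end{proof}

\begin{prop}\label{prop:dim}
The dimension of $X$ is at most $\beta_0$, and that of $X'$ is infinite.
\end{prop}

\begin{proof}
We work in $\mathbf B$. Let $Y=X_0/\sqrt V$. By \eqref{eq:ext}, $e^{-V/2}=\E[e^{iX_0}\mid\cR]$ is $\sigma(X)$-measurable, so $Y\in\cH_1(X)$.

The space $L^2(X)$ is spanned by the functions $e^{i\xi}$, where $\xi$ is a finite real linear combination of the $X_n$. We have $\Pi_1e^{i\xi}=i\xi\,\E[e^{i\xi}\mid\cR]$, which is a combination of the $U^nY$ with $\cR$-measurable coefficients. Truncating these coefficients shows that $\cH_1(X)\subset[Y]$.

For $S<\infty$, the variable $X_0^S=\sum_{s_i\le S}s_i\varphi(\omega_i)G^i_0$ is square integrable. Its spectral measure is $(\int_0^Ss^{1-\alpha}ds)\,\tau*\sigma$, so it is $\beta_0$-thin. As $S\to\infty$, the vectors $1_{\{V>1/S\}}V^{-1/2}X^S_0$ tend to $Y$ in $L^2$. By Lemma~\ref{lem:thin}(1), $[Y]$ is $\beta_0$-thin, and so is $\cH_1(X)$.

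We turn to $X'$. The nonzero numbers $u_i=s_i\varphi(\omega_i)$ form a Poisson process of intensity $\|\varphi\|_\alpha^\alpha u^{-1-\alpha}du$. There are infinitely many of them, and their ratios are irrational. Let $i(a)$ be the index of the $a$th largest. With $A(t)=\sin t/t$ and $B(t)=\E[G_0e^{it\Psi(G_0)}]$, we have
\[
\Pi_1e^{itX'_0}=\sum_iB(tu_i)\Bigl(\prod_{j\ne i}A(tu_j)\Bigr)G^i_0 .
\]
This vector lies in $[\cH_1(X')]$ when $t$ is constant. The same is then true when $t$ is an $\cR$-measurable simple function and, by approximation, for every $\cR$-measurable $t$.

Take $t=\pi/u_{i(a)}$. Since $A(\pi)=0$, only the term $i=i(a)$ survives. Its coefficient is nonzero. Indeed, $B(\pi)=i\,\E[G_0\sin\pi\Psi(G_0)]\neq0$, no factor $A(tu_j)$ with $j\ne i(a)$ vanishes, and $\sum_ju_j^2<\infty$. Hence $G_0^{i(a)}\in[\cH_1(X')]$ for every $a$.

The family $\{G_0^{i(a)}\}_{a\le p}$ satisfies the hypothesis of Lemma~\ref{lem:thin}(3), with $x_{a,n}$ the basis vector indexed by the point of rank $a$ at time $n$. So if $\cH_1(X')$ were $\beta$-thin, we would have $\beta\ge p/C$ for all $p$.
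\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

Assertion (2) follows from Proposition~\ref{prop:dim}.

\begin{proof}[Proof of (1)]
The L\'evy measure systems of $X$ and $X'$ are the images of the base of $\mathbf B$ under
\[
\Phi(\omega,s,g)=\{s\varphi(T_0^n\omega)g_n\}_n,\qquad\Phi'(\omega,s,g)=\{s\varphi(T_0^n\omega)\Psi(g_n)\}_n .
\]
These maps are nonzero almost everywhere, since $T_0$ is ergodic.

The space $L^2(\sigma(\Phi))$ is closed and invariant. So it is preserved by the weak limit $w$, and by $\lim_dw^d$, which is integration with respect to $g$. Applied to $\Phi_0^2\wedge1$, this operator gives a strictly increasing function of $s\varphi(\omega)$. Hence $\sigma(\Phi)$ is generated by the functions $s\varphi(T_0^n\omega)$ and $g_n1_{\{\varphi(T_0^n\omega)>0\}}$, $n\in\Z$.

The same argument applies to $\Phi'$, so $\sigma(\Phi)=\sigma(\Phi')$. The resulting isomorphism between the two L\'evy measure systems commutes with dilations, because $\Phi$ and $\Phi'$ do. It therefore induces an isomorphism between the associated systems \cite[Lemma 4]{Roy12}.
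\end{proof}

\begin{proof}[Proof of (3)]
Suppose that $X$ is isomorphic to the suspension of a Maharam system $(Z,m,R)$, and identify the two. The first chaos $L^2(m)$ is invariant, so it is the sum of the spaces $E_d=L^2(m)\cap\cH_d$. The operator $W$ is the exponential of its restriction to $L^2(m)$. Thus $\cH_0$ is the Fock space over $E_0$, and $\cH_1$ is spanned by the symmetric products of one vector of $E_1$ with vectors of $E_0$.

Call a set $B$ of finite measure \emph{rigid} if $1_B\in E_0$. The rigid sets form an $R$-invariant ring, closed under countable intersections. Let $Z_1$ be their measurable union. Every function of $E_0$ vanishes outside $Z_1$, since almost all the superlevel sets of its modulus are rigid. So $\cR$ depends only on the points in $Z_1$.

The functions of $E_1$ vanish outside $Z_1$ too. To see this, let $u\in E_1$ be real. Since $Z_1$ is invariant, $u1_{Z\setminus Z_1}\in E_1$. Its centered Poisson integral lies in $\cH_1$ and is independent of $\cR$. By \eqref{eq:ext} and the description of $\mathbf B$, every real element of $\cH_1(X)$ is Gaussian given $\cR$. So this Poisson integral is Gaussian, which forces $u1_{Z\setminus Z_1}=0$. Therefore $\cH_1$, and in particular $Y$, depends only on the points in $Z_1$.

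The ring of rigid sets has no atom. An atom $B$ would satisfy $R^{-n_j}B=B$ for large $j$. It would then produce an invariant set of finite positive measure, contrary to ergodicity. So $Z_1$ has a refining sequence of countable partitions into rigid sets whose largest measure tends to $0$.

Now let $N_1,\dots,N_p$ be independent Poisson measures of intensity $m$. Their product system is graded; let $\cR_p$ be its rigid factor. Let $Y^{(l)}$ be the copy of $Y$ defined on $N_l$, and put $N=\sum_lN_l$.

Every point of $N$ in $Z_1$ is eventually alone in its cell $B$ of the above partitions. It then belongs to $N_l$ exactly when $N_l(B)=1$, and $N_l(B)$ is $\cR_p$-measurable. So $Y^{(l)}$ is measurable with respect to $\sigma(N)\vee\cR_p$. It is thus an $L^2$ limit of finite sums of products $gF$, with $g\in L^\infty(\cR_p)$ and $F\in L^2(N)$. Applying $\Pi_1$ gives
\[
Y^{(l)}\in[\cH_1(N)],\qquad 1\le l\le p .
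\]

By \eqref{eq:scale}, the factor $N$, of intensity $pm$, is isomorphic to $X$. So $\cH_1(N)$ is $\beta_0$-thin, and so is the family $(Y^{(1)},\dots,Y^{(p)})$. But this family satisfies the hypothesis of Lemma~\ref{lem:thin}(3). For $x_{l,n}$, take the normalized vector $\{s_i\varphi(T_0^n\omega_i)\}_i$ of the $l$th copy of $\mathbf B$, placed in the $l$th summand of a direct sum. Hence $\beta_0\ge p/C$ for every $p$, which is absurd.
\end{proof}

\section{$K$ property and Bernoulli property}\label{sec:K}

\begin{theorem}\label{thm:K}
There is an automorphism $T$ of an infinite measure space whose Poisson suspension is $K$ but not Bernoulli. Moreover, $T$ is the associated system of stationary $\alpha$-stable processes, and all of them are $K$ but not Bernoulli. There are also $S\alpha S$ processes which are $K$ but not Bernoulli.
\end{theorem}

The construction adapts that of Ornstein and Shields \cite{OS}. Random spacers in infinite measure were used for a different purpose in \cite{JR}. The difficulty here is that the blocks of different particles overlap. We keep the number of overlapping blocks much smaller than the number of sub-blocks in a block.

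\subsection{Construction}

For $k\ge1$, put
\[
r_k=4^k,\quad R_k=r_1\cdots r_k,\quad\ell_k=2r_k\ell_{k-1},\quad p_k(i)=i\ell_{k-1}+3k^2i^2\quad(0\le i<r_k).
\]
We set $R_0=1$, and choose the integer $\ell_0$ so large that $\ell_{k-1}\ge9k^2r_k^2$ for all $k\ge1$. Then
\begin{equation}\label{eq:sidon}
i\ne i',\quad|p_k(i)-p_k(i')-p_k(l)+p_k(l')|\le2k^2\quad\Longrightarrow\quad(i,i')=(l,l').
\end{equation}
Indeed, if $i-i'\ne l-l'$, the absolute value is at least $\ell_{k-1}-6k^2r_k^2>2k^2$. Otherwise it equals $3k^2|i-i'|\,|i+i'-l-l'|$.

Let $\mathcal C_0$ be a single point and $\mathcal C_k=\{1,\dots,k\}\times\mathcal C_{k-1}^{r_k}$. We define $(\Omega,\mu,T)$ by cutting and stacking. Tower $k$ has one column of height $\ell_k$ for each element of $\mathcal C_k$. The columns have equal widths, and the base $B_k$ has measure $1/R_k$. The column $(t,c_0,\dots,c_{r_k-1})$ contains, for each $i$, a subcolumn of $c_i$ starting at height $t+p_k(i)$. Its other levels are spacers.

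In particular, the bottom level and the top $L_k=(r_k-1)\ell_{k-1}$ levels are spacers. The measure of tower $k$ is $\lambda_k=\ell_k/R_k=2^k\ell_0$.

A passage of an orbit through tower $k$ is a \emph{$k$-block}. It has an \emph{origin}, the time of its visit to $B_k$, and a \emph{content} in $\mathcal C_k$. It contains $r_k$ blocks of order $k-1$, its \emph{sub-blocks}.

\begin{prop}\label{prop:remote}
The Maharam extension $T\times\Id$ is remotely infinite.
\end{prop}

\begin{proof}
Let $\mathcal D$ be generated by the sets $T^{-n}B_k$ with $n,k\ge0$. Its translates generate, because the origins of all blocks determine their contents. Since $\sum1/r_k<\infty$, almost every point lies, for all large $k$, in a sub-block which is not the last one of its $k$-block. So almost every forward orbit meets $B_0$, and $\mathcal D$ is $\sigma$-finite. We take $\mathcal C=\mathcal D\otimes\mathcal B(\R_+^*)$.

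Let $V_k$ be the identity outside tower $k$. On tower $k$, it replaces $t$ by $t-1$ modulo $k$ in the content of the $k$-block containing time $0$. It keeps the origin of that block and all other data unchanged. For each $K\ge k$, this rule permutes the levels of the columns of tower $K$, consistently in $K$. So $V_k$ is a measure-preserving automorphism.

It does not affect the origins of blocks at times $n\ge\ell_k$. Hence every set of $\bigcap_n(T\times\Id)^{-n}\mathcal C$ is invariant under all the $V_k\times\Id$. On the other hand, let $D$ be a level of a column of tower $j<k$, other than the top one. Then $V_k$ sends the points of $D$ with $t\ne1$ into $TD$, so $\mu(V_kD\triangle TD)\le2\mu(D)/k$. Thus $V_k\to T$, and a set of finite measure in the above intersection is $T\times\Id$-invariant.

Such a set is null by the ergodic theorem. Indeed, the upper frequency of visits of any orbit to tower $j$ is at most $\lambda_j/\lambda_k$ for every $k>j$, so it is zero.
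\end{proof}

\begin{prop}\label{prop:nonB}
The suspension $T_*$ is not Bernoulli.
\end{prop}

\begin{proof}
Suppose that it is. Fix $k_0\ge1$ with $\sum_{j>k_0}10\lambda_j/r_j<1/2$. The blocks of the Poisson measure $N$ are those of its particles. Let $\zeta^j_n=N(T^{-n}B_j)$ be the number of $j$-blocks with origin $n$. The process $Y_n=1_{\{\zeta_n^{k_0}>0\}}$ is finitely determined.

For $k>k_0$, let $N'$ be the following random collection of $k$-blocks. For each origin in $\Z$ and each content in $\mathcal C_k$, independently, it contains a Poisson number of blocks, with mean $1/(R_k|\mathcal C_k|)$. Define $\zeta'^j$ for $j\le k$, and $Y'$, from $N'$ in the same way. The process $Y'$ is finitely dependent, hence ergodic.

\emph{Step 1: $Y'$ tends to $Y$ in distribution and in entropy as $k\to\infty$.} Because of the top spacers, a particle has at most one $k$-block containing the origin of a $k_0$-block in a given window of length $L_k$. So the numbers of such $k$-blocks of $N$, for the various origins and contents, are independent Poisson variables, exactly as in $N'$. Thus $Y$ and $Y'$ have the same law on windows of length $L_k$. This gives convergence in distribution, and $\limsup h(Y')\le h(Y)$.

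Given $\zeta'^{k-1}$, the contents of the $(k-1)$-blocks of $N'$ are independent and uniform. So windows of $Y'$ separated by gaps of length $\ell_{k-1}$ are conditionally independent. The conditional law of a window of length $L_k$ depends on at most $L=L_k+\ell_{k-1}$ coordinates of $\zeta'^{k-1}$. Therefore
\[
L\,h(Y')\ge H(Y'_{[0,L_k)}\mid\zeta'^{k-1})\ge H(Y_{[0,L_k)})-L\,H(\zeta_0'^{k-1})\ge L_kh(Y)-L\,H(\zeta_0'^{k-1}).
\]
Here $L_k/L\to1$, and $\zeta_0'^{k-1}$ is Poisson with mean $1/R_{k-1}\to0$. So $h(Y')\to h(Y)$.

There are thus stationary couplings with $\mathbb P(Y_0\neq Y'_0)\to0$. We lift them to stationary couplings of $N$ and $N'$. For $k_0\le j\le k$, say that a $j$-block of $N$ is \emph{matched} if some $j$-block of $N'$ has its origin within $j^2$ of its own. Let $\varepsilon_j/R_j$ be the expected number of unmatched $j$-blocks with origin $0$. Then
\[
\varepsilon_{k_0}\le R_{k_0}\E\bigl[\zeta_0^{k_0}1_{\{Y_0\ne Y_0'\}}\bigr]\to0\qquad(k\to\infty).
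\]

\emph{Step 2: matching propagates upwards.} Let $k_0<j\le k$. Consider an unmatched $j$-block of $N$ with origin $a$, and a $j$-block of $N'$ with origin $a'$. If their sub-blocks number $i$ and $i'$ have origins within $(j-1)^2$ of each other, then
\[
|a-a'+p_j(i)-p_j(i')|\le(j-1)^2+j-1\le j^2 .
\]
This forces $i\ne i'$ and $|a-a'|\le2\ell_j$. By \eqref{eq:sidon}, it happens for at most one pair $(i,i')$. So the unmatched block has at most $\Sigma_a=\sum_{|n-a|\le2\ell_j}\zeta_n'^j$ matched sub-blocks. By stationarity,
\[
\frac{\varepsilon_{j-1}}{R_{j-1}}\ge r_j\frac{\varepsilon_j}{R_j}-\E[\zeta_0^j\Sigma_0].
\]

The sum of $\zeta^j$, or of $\zeta'^j$, over $\ell_j$ consecutive times is Poisson with mean $\lambda_j\ge1$. By stationarity and Cauchy--Schwarz,
\[
\ell_j\,\E[\zeta^j_0\Sigma_0]\le\E\Bigl[\sum_{0\le n<\ell_j}\zeta_n^j\sum_{-2\ell_j\le n<3\ell_j}\zeta_n'^j\Bigr]\le5(\lambda_j+\lambda_j^2)\le10\lambda_j^2 .
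\]
Hence $\varepsilon_j\le\varepsilon_{j-1}+10\lambda_j/r_j$. Summing over $j$ gives $\varepsilon_k\le1/2+o(1)$.

\emph{Step 3: most $k$-blocks cannot be matched.} Write $r=r_{k+1}$ and $d=(k+1)^2$. Suppose that a $(k+1)$-block of $N$ with origin $0$ has two matched sub-blocks. Then $\zeta'^k$ is nonzero somewhere in each of two of the $r$ disjoint intervals $p_{k+1}(i)+[-d,d]$. Call this last event $F$. The $\zeta_n'^k$ are independent with mean $1/R_k$, so $\mathbb P(F)\le(r(2d+1)/R_k)^2$.

Since $\E(\zeta_0^{k+1}-1)_+\le R_{k+1}^{-2}$ and $R_k=2^{k(k+1)}$, we get
\[
R_{k+1}\E[\zeta_0^{k+1}1_F]\le\frac{r^3(2d+1)^2}{R_k}+\frac1{R_{k+1}}\to0 .
\]
All but a vanishing proportion of the $(k+1)$-blocks of $N$ thus have at least $r-1$ unmatched sub-blocks. So $\varepsilon_k\to1$, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
By Proposition~\ref{prop:remote}, $(T\times\Id)_*$ is $K$. It has $T_*$ as a factor: keep the points whose second coordinate lies in a fixed set of measure $1$, and forget that coordinate. So $T_*$ is $K$, and by Proposition~\ref{prop:nonB} neither suspension is Bernoulli. By Theorem~\ref{thm:back}, every $\alpha$-stable process with associated system $T$ is $K$ but not Bernoulli.

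Such processes exist. The sets $B_k$ are disjoint, and $f=\sum_{k\ge0}2^{-k}1_{B_k}$ lies in $L^\alpha(\mu)$. The sequence $\{sf(T^n\omega)\}_n$ has maximum $s$, and it then gives the origins of all blocks, hence $\omega$. So $f$ is minimal.

For a symmetric example, take two disjoint copies of $T$, with kernel $f$ on one and $-f$ on the other. This kernel is minimal as well. The suspension of the Maharam extension is the Cartesian square of $(T\times\Id)_*$, and Theorem~\ref{thm:back} applies again.
\end{proof}

\begin{rem}
Two questions are left open. Theorem~\ref{thm:gen} concerns the natural factor map only, and we do not know whether a stable process which is $K$ but not Bernoulli can fail to be abstractly isomorphic to $\wT_*$. Theorem~\ref{thm:counter} concerns Maharam systems only, and we do not know whether every ergodic stable process is isomorphic to the Poisson suspension of some other system.
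\end{rem}

\end{document}
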